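# The multiplicative decomposition theorem for hyper-Kähler families of K3^[n] type and OG10 type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\pi:\mathcal X\to B$ be a smooth projective morphism to a smooth irreducible complex variety. By Deligne's theorem there is a *decomposition*
$$R\pi_*\mathbb Q\cong\bigoplus_i R^i\pi_*\mathbb Q[-i]$$
inducing the identity on cohomology sheaves. It is *multiplicative* if it carries the cup product to the direct sum of the fibrewise products.

Voisin [Voi] asked whether a multiplicative decomposition exists over a dense Zariski open subset of $B$. She showed that the answer is negative in general and positive for K3 surfaces, where shrinking $B$ is necessary. A positive answer is expected for all hyper-Kähler families. This is a topological form of Beauville's splitting principle. It would follow from the Shen–Vial conjecture that hyper-Kähler varieties have multiplicative Chow–Künneth decompositions [SV, Conjecture 4], [Via, §4].

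**Previous results.** In dimension greater than two, the known cases come from explicit algebraic cycles. They include:

- Hilbert schemes of points on K3 surfaces (Vial [Via]; see also Neguţ–Oberdieck–Yin [NOY]);
- generalized Kummer varieties of abelian surfaces (Fu–Tian–Vial [FTV]);
- particular locally complete families, notably Fano varieties of lines on cubic fourfolds (Shen–Vial [SV], Fu–Laterveer–Vial [FLV]).

The first two classes have positive codimension in moduli. Bergeron–Li [BL] proved generic vanishing results for classes of low degree on universal families. Contrò [Con] recently proved strong formality of each individual hyper-Kähler manifold. To my knowledge, Voisin's question was not settled for any entire deformation type of dimension greater than two. We settle it for the following types.

**Theorem A.** *Let $\pi:\mathcal X\to B$ be any smooth projective family of hyper-Kähler manifolds of $K3^{[n]}$ type ($n\ge2$) or of OG10 type. There is a dense Zariski open $U\subset B$ over which $R\pi_*\mathbb Q$ has a multiplicative decomposition. The decomposition is canonically attached to the polarization, and it is multiplicative already in the derived category of mixed Hodge modules on $U$.*

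The main new ingredient is a rigidity theorem whose bound does not depend on $n$.

**Theorem B.** *Let $X$ be of $K3^{[n]}$ type. Every symmetric Hochschild $2$-cocycle on $H^*(X,\mathbb C)$ that lowers degree by at least $6$ is a coboundary.*

**Corollary C.** *In Theorem A, let $\mathcal L_1,\dots,\mathcal L_r$ be line bundles on $\mathcal X$. After shrinking $U$, the following hold.*

1. *The ring $H^*(\mathcal X_U,\mathbb Q)$ is isomorphic to the bigraded ring $\bigoplus H^p(U,R^q\pi_*\mathbb Q)$.*
2. *On any fibre power of $\mathcal X_U$ over $U$, a polynomial in the diagonals and the pullbacks of the $c_1(\mathcal L_k)$ vanishes in cohomology as soon as it vanishes on one fibre.*
3. *In the $K3^{[n]}$ case, the projectors of the decomposition are classes of relative algebraic cycles. Thus these cycles satisfy the identities of a multiplicative Chow–Künneth decomposition in absolute Hodge cohomology.*

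We do not prove these identities modulo rational equivalence. We also do not treat the generalized Kummer and OG6 types, whose moduli spaces are too small for the argument of §5.

**Method.** We use the central idea of Magalhães [Mag]. A complex carrying Hodge data may split additively without splitting multiplicatively. The failure is measured by successive obstructions in absolute Hodge cohomology, with coefficients in the deformation complex of the cohomology ring. He works over a point. We work over $B$, where the binary product alone has an obstruction in each degree $j>0$. Representation theory kills the coefficients for large $j$ (§§3–4). Known results on orthogonal Shimura varieties kill the remaining classes generically (§5).

Throughout, the fibres have complex dimension $2n$ and no odd cohomology, as is the case for both types. No Koszul signs occur.

## 2. The obstruction classes

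We work in Saito's category $D^b\mathrm{MHM}(B)$ [Sai]. A polarizable variation of Hodge structure $\mathbb V$ is placed so that its local system sits in degree $0$. Such variations form a semisimple category. Put
$$H^j_{\mathcal H}(B,\mathbb V)=\operatorname{Hom}(\mathbb Q_B,\mathbb V[j]).$$
Then $\operatorname{Hom}(\mathbb V,\mathbb V'[j])=H^j_{\mathcal H}(B,\mathcal Hom(\mathbb V,\mathbb V'))$, and this group is zero for $j<0$.

The object $K=\pi_*\mathbb Q_{\mathcal X}$ is a commutative algebra, and its formation commutes with base change. It admits a decomposition $K\cong\bigoplus\mathbb H^i[-i]$, where $\mathbb H^i=R^i\pi_*\mathbb Q$.

Fix a relatively ample line bundle $\mathcal L$ with fibrewise class $\ell$. Let $e,h,f$ be the fibrewise Lefschetz $\mathfrak{sl}_2$-triple of $\ell$. Put $\mathbb E^d=\bigoplus_i\mathcal Hom(\mathbb H^i,\mathbb H^{i+d})$. The representation theory of $\mathfrak{sl}_2$ shows that
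$$\operatorname{ad}f\circ\operatorname{ad}e\ \text{ is invertible on }\mathbb E^{-j}\text{ for }j>0.\tag{1}$$

In any decomposition, cup product with $c_1(\mathcal L)$ has the form
$$e+\sum_{j>0}\eta_j,\qquad \eta_j\in H^j_{\mathcal H}(B,\mathbb E^{2-j}(1)).$$
Call the decomposition *normal* if $[f,\eta_j]=0$ for all $j>0$. This normalization goes back to Deligne [Del].

**Lemma 2.1.** *There is a unique normal decomposition. It commutes with base change and depends only on the ray of $\ell$.*

*Proof.* Two decompositions differ by an automorphism $1+\sum_{j>0}g_j$ with $g_j\in H^j_{\mathcal H}(B,\mathbb E^{-j})$. Suppose $g_i=0$ for $i<j$. Conjugation then fixes $\eta_i$ for $i<j$ and changes $\eta_j$ by $[e,g_j]$. By (1), exactly one $g_j$ achieves $[f,\eta_j]=0$. Induction gives existence and uniqueness, and uniqueness gives compatibility with base change.

The morphism $c_1(\mathcal L):\mathbb Q_B\to K(1)[2]$ has only two components: $\ell$ and a class $\kappa\in H^2_{\mathcal H}(B,\mathbb Q(1))$. Changing $\kappa$ changes $\eta_2$ by a multiple of the identity, which does not affect normality. Neither does rescaling $c_1(\mathcal L)$. ∎

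In the normal decomposition, write the product of $K$ as $\mu_0+\sum_{j>0}\mu_j$. Here $\mu_0$ is the fibrewise product, and
$$\mu_j\in H^j_{\mathcal H}(B,\mathbb M_j),\qquad \mathbb M_j=\bigoplus_{k,l}\mathcal Hom(\mathbb H^k\otimes\mathbb H^l,\mathbb H^{k+l-j}).$$
The variation $\mathbb M_j$ has weight $-j$ and vanishes for odd $j$. We must show that all $\mu_j$ with $j>0$ vanish on a dense open set.

Let $H=H^*(X,\mathbb C)$ for a fibre $X$. For $j>0$, let $T_j$ be the space of symmetric bilinear maps $\nu:H\times H\to H$ of degree $-j$ satisfying
$$a\,\nu(b,z)-\nu(ab,z)+\nu(a,bz)-\nu(a,b)\,z=0,\tag{2}$$
$$[f,\nu(\ell,-)]=0.\tag{3}$$

**Proposition 2.2.** *If $\mu_i=0$ for $0<i<j$ and $T_j=0$, then $\mu_j=0$.*

*Proof.* Antisymmetrization and the left sides of (2) and (3) define a morphism $\Delta:\mathbb M_j\to\mathbb N_j$ of polarizable variations. Its kernel has complexified fibre $T_j=0$. By semisimplicity $\Delta$ is split injective, so it suffices to show $\Delta\mu_j=0$.

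Commutativity of $K$ gives the symmetry of $\mu_j$. Since the lower $\mu_i$ vanish, the component of the associativity law that lowers degree by $j$ is (2). The unit of $K$ is the inclusion of $\mathbb H^0$, so
$$\eta_2=\mu_2(\ell,-)+\kappa\cdot\mathrm{id},\qquad \eta_j=\mu_j(\ell,-)\quad(j>2).$$
Normality therefore gives (3). ∎

## 3. Rigidity from the Looijenga–Lunts–Verbitsky algebra

Write $L_a$ for multiplication by $a\in H$. We use the following facts [LL], [Ver]. The Lefschetz triples of $X$ generate a Lie algebra
$$\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_0\oplus\mathfrak g_2\cong\mathfrak{so}(b_2+2,\mathbb C),$$
where
$$\mathfrak g_2=\{L_x\}_{x\in H^2},\qquad \mathfrak g_{-2}=\{\Lambda_x\}_{x\in H^2},\qquad \mathfrak g_0=\mathfrak{so}(H^2)\oplus\mathbb Ch.$$
The operator $\Lambda_x$ is linear in $x$. Each $\xi\in\mathfrak{so}(H^2)$ acts on $H$ as a derivation, and $[\xi,\Lambda_x]=\Lambda_{\xi x}$.

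For $\nu\in T_j$, put $\phi_a=\nu(a,-)$. Equation (2) reads
$$L_a\phi_b+\phi_aL_b=\phi_{ab}+L_{\nu(a,b)}.\tag{4}$$
Taking $a=b=1$ gives $\phi_1=0$, because $\nu(1,1)$ has negative degree. The right side of (4) is symmetric in $a$ and $b$, so
$$[L_a,\phi_b]=[L_b,\phi_a].\tag{5}$$

**Lemma 3.1.** *If $j\ge4$ and $\nu\in T_j$, then $\phi_x=0$ for all $x\in H^2$.*

*Proof.* By (5), $L_x\mapsto\phi_x$ is a $1$-cocycle of the abelian Lie algebra $\mathfrak g_2$ with values in $\operatorname{End}H$. Its $h$-weight is $-j$.

The algebra $\mathfrak g_2$ is the nilradical of the parabolic subalgebra fixing an isotropic line. Let $M$ be an irreducible $\mathfrak g$-module of highest weight $(m_1,m_2,\dots)$, in the standard coordinates in which $h$ acts by twice the first coordinate. By Kostant's theorem [Kos], $H^1(\mathfrak g_2,M)$ is the irreducible $\mathfrak g_0$-module of highest weight
$$(m_2-1,\ m_1+1,\ m_3,\dots).$$
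So $h$ acts on it by $2m_2-2\ge-2$.

Our cocycle is therefore a coboundary: $\phi_x=[L_x,g]$ for an operator $g$ of degree $-j$. Condition (3) says $[f,[e,g]]=0$. By (1), $g=0$. ∎

**Proposition 3.2.** *If $j\ge4$ and $j>2n$, then $T_j=0$.*

*Proof.* By Lemma 3.1 and (5), every $\phi_a$ commutes with $e$. If $\deg a\le2n$, then $\phi_a$ has negative degree, so it vanishes by (1). By (4), the set of $a$ with $\phi_a=0$ is a subalgebra. By hard Lefschetz, $H^{\le 2n}$ generates $H$. ∎

## 4. Uniform rigidity for K3^[n] type

The graded algebra $H$ is a deformation invariant. We may therefore take $X=S^{[n]}$, where $S$ is a projective K3 surface and $n\ge2$. The class $\ell$ is then some class with the hard Lefschetz property. Write $H^2=H^2(S)\oplus\mathbb C\delta$ as usual. Let $\sigma\in H^{2,0}(S)$ satisfy $(\sigma,\bar\sigma)=1$, and put $\Lambda=\Lambda_{\bar\sigma}$.

### 4.1. A bracket on cohomology

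The operators $L_\sigma$ and $\Lambda$ belong to an $\mathfrak{sl}_2$-triple whose semisimple element acts on $H^{p,q}$ by $p-n$. Up to a scalar, $\Lambda$ is induced on Dolbeault cohomology by contraction with the bivector dual to the symplectic form [Fuj], [Ver].

Contraction with a bivector is a second-order operator on an exterior algebra. Hence $[L_a,[L_b,\Lambda]]$ commutes with all multiplications, and we can define $\{a,b\}\in H$ by
$$L_{\{a,b\}}=[L_a,[L_b,\Lambda]].$$
This bracket is symmetric, has degree $-2$, and is a derivation in each variable. It therefore descends to the space of indecomposables $Q=H^{>0}/(H^{>0})^2$. We write $\equiv$ for equality in $Q$.

Define symmetric multilinear operations by $\tau_0(b)=b$ and
$$\tau_s(b_0,\dots,b_s)=\sum_{i<i'}\tau_{s-1}\big(\{b_i,b_{i'}\},\ (b_t)_{t\ne i,i'}\big).$$
This class has degree $\sum\deg b_i-2s$.

**Lemma 4.1.** *For every $s\ge0$, the classes $\tau_s(b_0,\dots,b_s)$ with all $b_i\in H^4$ span $Q^{2s+4}$.*

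*Proof.* We first recall the facts we need, in the conventions of [NOY]. The Nakajima operators satisfy
$$[\mathfrak q_k(\gamma),\mathfrak q_l(\gamma')]=k\,\delta_{k+l,0}\,(\gamma,\gamma').$$
For $\gamma\in H^*(S)$, put $\gamma(z)=\sum_{k\neq0}\mathfrak q_k(\gamma)z^k$. Let $u$ and $w$ be the series of the unit class and of the point class $\mathrm{pt}$. Let $\partial=z\,d/dz$, and let $\langle\,\cdot\,\rangle$ denote the constant term of a normally ordered product.

Let $\mathcal Z\subset X\times S$ be the universal subscheme, and put $G_d(\gamma)=\mathrm{pr}_{X*}(\mathrm{ch}_d(\mathcal O_{\mathcal Z})\cdot\mathrm{pr}_S^*\gamma)$.

**(a)** The classes $G_d(\gamma)$ generate $H$ [LQW1]. So $Q^{2m}$ is spanned by $G_m(\mathrm{pt})$, the classes $G_{m+1}(\gamma)$ with $\gamma\in H^2(S)$, and $G_{m+2}(1)$.

**(b)** For $\gamma\in H^2(S)$, the operators
$$\mathsf A_m=\langle w^m\rangle,\qquad \mathsf B_m(\gamma)=\langle w^m\gamma(z)\rangle$$
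are, up to nonzero constants, multiplication by $G_m(\mathrm{pt})$ and by $G_{m+1}(\gamma)$ [LQW2, Theorem 4.6]. We identify each operator with the class by which it multiplies.

**(c)** Put $\tilde y=\partial^{-1}\bar\sigma(z)$ and $\tilde u=\partial^{-1}u$. Then $\Lambda=\langle\tilde y\,\tilde u\rangle$ [Obe], [NOY, §3.1].

**(d)** For $\xi\in\mathfrak{so}(H^2(S))$ we have $\xi\,\mathsf B_m(\gamma)=\mathsf B_m(\xi\gamma)$. For $\alpha,\gamma\in H^2(S)$ and $m\ge2$, the element $\alpha\wedge\delta\in\mathfrak{so}(H^2)$ satisfies
$$(\alpha\wedge\delta)\,G_{m+1}(\gamma)\equiv\pm(\alpha,\gamma)\big(G_{m+2}(1)+n\,G_m(\mathrm{pt})\big).$$
These are the commutator formulas of [NOY, §4], the second taken modulo decomposables. In cohomology they extend from algebraic classes to all classes by linearity and monodromy invariance. They also express Markman's equivariance of the normalized universal class [Mar1].

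We now compute two brackets. Write $\mathsf B_m=\mathsf B_m(\sigma)$. The Heisenberg relations give $[\Lambda,w]=\tilde y$ and $[\Lambda,\sigma(z)]=\tilde u$. These commutators preserve the index of each mode, so they preserve normal order. Thus
$$[\Lambda,\mathsf A_k]=k\langle w^{k-1}\tilde y\rangle,\qquad [\Lambda,\mathsf B_k]=k\langle w^{k-1}\tilde y\,\sigma(z)\rangle+\langle w^k\tilde u\rangle.$$
The operator $\mathsf B_l$ commutes with $w$ and with $\sigma(z)$, and
$$[\tilde y,\mathsf B_l]=w^l-\mathsf A_l,\qquad [\tilde u,\mathsf B_l]=l\big(w^{l-1}\sigma(z)-\mathsf B_{l-1}\big).$$
The double commutators involve only modes of $w$ and $\sigma(z)$. These commute with one another, so no ordering corrections arise. We obtain
$$\{\mathsf A_k,\mathsf B_l\}=k\,\mathsf A_{k+l-1}-k\,\mathsf A_{k-1}\mathsf A_l,$$
$$\{\mathsf B_k,\mathsf B_l\}=(k+l)\,\mathsf B_{k+l-1}-k\,\mathsf B_{k-1}\mathsf A_l-l\,\mathsf A_k\mathsf B_{l-1}.$$
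For $k,l\ge2$, only the first term of each formula survives in $Q$, and its coefficient is positive.

Put $m=s+2$, and let $Q'\subset Q^{2m}$ be the span in the statement. By the two formulas, $\tau_s(\mathsf A_2,\mathsf B_2,\dots,\mathsf B_2)$ and $\tau_s(\mathsf B_2,\dots,\mathsf B_2)$ are positive multiples of $\mathsf A_m$ and $\mathsf B_m$ in $Q$. So $\mathsf A_m$ and $\mathsf B_m(\sigma)$ lie in $Q'$.

For $\alpha\in H^{1,1}(X)$, consider $\xi_\alpha\in\mathfrak{so}(H^2)$ given by $\xi_\alpha(x)=(\bar\sigma,x)\alpha-(\alpha,x)\bar\sigma$. It kills $\bar\sigma$, so it commutes with $\Lambda$. It is therefore a derivation of the bracket, and it preserves $Q'$.

For $\alpha\in H^{1,1}(S)$ we have $\xi_\alpha\sigma=\alpha$ and $\xi_\alpha\alpha=-(\alpha,\alpha)\bar\sigma$. By (d), $Q'$ contains $\mathsf B_m(\gamma)$ for every $\gamma\in H^2(S)$. Applying $\xi_\delta$ to $\mathsf B_m(\sigma)$ and using (d) again gives $G_{m+2}(1)\in Q'$. By (a), $Q'=Q^{2m}$. ∎

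### 4.2. A commutant theorem

On $\operatorname{End}H$, put $D_b=\operatorname{ad}L_b$ and $\lambda=\operatorname{ad}\Lambda$. The next identity is modelled on Garland's identities for loop algebras [Gar].

**Lemma 4.2.** *Suppose $\phi\in\operatorname{End}H$ commutes with $L_b$ whenever $\deg b<k$. Let $b_0,\dots,b_s$ be homogeneous of degree at least $4$, with $\sum\deg b_i-2s\le k$. Then*
$$D_{b_0}\cdots D_{b_s}\lambda^s\phi=D_{\tau_s(b_0,\dots,b_s)}\,\phi.$$

*Proof.* We use induction on $s$. The case $s=0$ is trivial. The operators $D_b$ commute with one another, and $[D_a,[D_b,\lambda]]=D_{\{a,b\}}$. Hence
$$\Big(\prod_tD_{b_t}\Big)\lambda=\lambda\prod_tD_{b_t}+\sum_i[D_{b_i},\lambda]\prod_{t\ne i}D_{b_t}+\sum_{i<i'}D_{\{b_i,b_{i'}\}}\prod_{t\ne i,i'}D_{b_t}.$$
Apply both sides to $\lambda^{s-1}\phi$. By induction,
$$\prod_{t\ne i}D_{b_t}\,\lambda^{s-1}\phi=D_c\,\phi$$
for a class $c$ of degree at most $k+2-\deg b_i<k$. This is zero, so the first two terms contribute nothing. In the last sum, $\{b_i,b_{i'}\}$ has degree at least $4$, and the degree bound is unchanged. The induction hypothesis and the definition of $\tau_s$ give the result. ∎

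**Proposition 4.3.** *Let $\phi\in\operatorname{End}H$ have even degree $d$. If $\phi$ commutes with $L_b$ whenever $\deg b\le\max(2,d+4)$, then $\phi=L_{\phi(1)}$.*

*Proof.* If $d<0$, then $\phi=0$ by (1). Assume $d\ge0$.

Each Hodge component of $\phi$ satisfies the hypothesis. So we may assume that $\phi$ has type $(p,q)$ with $p+q=d$. After complex conjugation, we may assume $p\le d/2$. Since $[L_\sigma,\phi]=0$, the operator $\phi$ is zero or a highest weight vector of weight $p$ for the triple containing $L_\sigma$ and $\Lambda$. Thus
$$\lambda^s\phi=0\quad\text{for }s>d/2.$$

We show by induction on even $k$ that $\phi$ commutes with multiplication by $H^k$. This holds for $k\le d+4$. Let $k\ge d+6$ and put $s=(k-4)/2$, so that $s>d/2$. By Lemma 4.2, $\phi$ commutes with multiplication by $\tau_s(b_0,\dots,b_s)$ for all $b_i\in H^4$. By induction it commutes with multiplication by the decomposable classes of degree $k$. By Lemma 4.1, these two kinds of classes span $H^k$.

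So $\phi$ is $H$-linear, which means $\phi=L_{\phi(1)}$. ∎

**Proposition 4.4.** *For $K3^{[n]}$ type, $T_j=0$ for all $j\ge6$.*

*Proof.* Let $\nu\in T_j$. We show $\phi_a=0$ by induction on $\deg a$. For $\deg a\le2$, this follows from $\phi_1=0$ and Lemma 3.1.

Let $\deg a\ge4$. By (5) and induction, $\phi_a$ commutes with $L_b$ whenever $\deg b\le\deg a-2$. Its degree is $d=\deg a-j$, so $\deg a-2\ge\max(2,d+4)$. By Proposition 4.3, $\phi_a$ is multiplication by $\phi_a(1)=\phi_1(a)=0$. ∎

*Proof of Theorem B.* Let $\nu$ be a symmetric cocycle of degree $-j\le-6$. Adding the coboundary of an operator $g$ of degree $-j$ changes $\nu(\ell,-)$ by $[e,g]$, because $g(\ell)=0$. By (1), we can choose $g$ so that (3) holds. The resulting cocycle lies in $T_j=0$. ∎

## 5. The obstructions of low degree

Call a class *generically zero* if it vanishes on a dense Zariski open set.

**Lemma 5.1.** *Let $g:B'\to B$ be a morphism of smooth irreducible varieties, and let $\alpha\in H^j_{\mathcal H}(B,\mathbb V)$.*

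1. *If $g$ is finite étale and $g^*\alpha$ is generically zero, then so is $\alpha$.*
2. *If $\alpha$ is generically zero, then so is $g^*\alpha$, even when $g$ is not dominant.*

*Proof.* The first statement follows from the trace map.

For the second, let $Z$ be the closure of $g(B')$. It suffices to show that $\alpha$ vanishes on a smooth dense open subset of $Z$. Near the generic point of $Z$ there is a chain of smooth subvarieties from $B$ down to $Z$, each a divisor in the previous one. So we may assume that $i:Z\hookrightarrow B$ is a smooth divisor.

Shrink $B$ around the generic point of $Z$ so that $\mathcal O(Z)$ is trivial and $\alpha$ vanishes on $B\setminus Z$. By the Gysin sequence, $\alpha=i_*\beta$ for some $\beta$. Then $i^*\alpha=c_1(\mathcal O(Z))|_Z\cup\beta=0$. ∎

We use the following result of Bergeron–Li [BL, §§5–7]. It is the version with coefficients of the theorem of Bergeron–Li–Millson–Moeglin [BLMM]. It builds on [BMM], [FM] and Arthur's classification.

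**Theorem 5.2** ([BL]). *Let $W$ be a rational quadratic space of signature $(2,b)$. Let $Y=\Gamma\backslash\mathcal D$ be the connected Shimura variety of a neat congruence subgroup $\Gamma\subset SO(W)$. Let $\mathbb V$ be the local system of a finite-dimensional algebraic representation of $SO(W)$, and let $0<k<b/2$.*

*If $k$ is odd, then $H^k(Y,\mathbb V)=0$. If $k$ is even, then $H^k(Y,\mathbb V)$ is spanned by classes of special cycles with coefficients, multiplied by powers of the first Chern class of the Hodge bundle. In particular, every class in $H^k(Y,\mathbb V)$ is generically zero.*

To apply this, we recall the structure of the moduli spaces. See [BL, §§2–3] for the general facts.

Let $\Xi=H^2(X,\mathbb Z)$. For both deformation types, $\operatorname{Aut}X$ acts faithfully on $\Xi$, and a monodromy operator is determined by its action on $\Xi$. The monodromy group contains the group $\widetilde{SO}{}^+(\Xi)$ of orientation-preserving isometries of determinant one that act trivially on the discriminant [Mar2], [Ono].

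This subgroup acts on $H$ through the algebraic representation $\rho$ of $SO(\Xi_{\mathbb Q})$ that integrates $\mathfrak{so}(H^2)\subset\mathfrak g$:

- For $K3^{[n]}$ type, this is proved in [Mar1, §4.6].
- For OG10, $H=V_{(5)}\oplus V_{(2,2)}$ is a sum of two non-isomorphic irreducible $\mathfrak g$-modules [GKLR, Theorem 3.26]. The monodromy action differs from $\rho$ by ring automorphisms fixing $H^2$. These commute with $\mathfrak g$, fix $V_{(5)}$, and preserve the Poincaré pairing, so they act on $V_{(2,2)}$ by $\pm1$. The resulting character is trivial, because $\widetilde{SO}{}^+(\Xi)$ is perfect [GHS, Theorem 1.7].

Fix $N\ge3$ divisible by the discriminant of $\Xi$. Let $M$ be a connected component of the moduli space of polarized manifolds of the given type with a level-$N$ structure on $H^2$. It is smooth and quasi-projective, and it carries a projective universal family.

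By the global Torelli theorem [Mar2, Theorem 8.4], $M$ is Zariski open in $Y=\Gamma\backslash\mathcal D$. Here $W=\ell^\perp$, and $\Gamma$ consists of the elements of $SO^+(\Xi)$ that fix $\ell$ and are trivial modulo $N$. By the preceding paragraph, the variations $\mathbb H^i$ and $\mathbb M_j$ extend to variations on $Y$ attached to algebraic representations of $SO(W)$. We have $b=20$ for $K3^{[n]}$ type and $b=21$ for OG10.

**Proposition 5.3.** *For every family as in Theorem A and every $j$ with $0<j<b/2$, the class $\mu_j$ is generically zero.*

*Proof.* We may assume that $j$ is even. After a finite étale base change, the family is pulled back from some $M$. By Lemmas 2.1 and 5.1, it suffices to treat the universal family over $M$.

Let $U\subset Y$ be a dense open set. Since $\mathbb M_j$ has weight $-j$, the group $H^{k+1}_{Y\setminus U}(Y,\mathbb M_j)$ has weights at least $k+1-j$ [Sai]. The localization sequence gives
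$$W_{k-j}H^k(U,\mathbb M_j)\subset\operatorname{im}\big(H^k(Y,\mathbb M_j)\to H^k(U,\mathbb M_j)\big).\tag{6}$$
There is also an exact sequence
$$0\to\operatorname{Ext}^1\big(\mathbb Q,H^{j-1}(U,\mathbb M_j)\big)\to H^j_{\mathcal H}(U,\mathbb M_j)\to\operatorname{Hom}\big(\mathbb Q,H^j(U,\mathbb M_j)\big)\to0,\tag{7}$$
where Hom and Ext are taken in graded-polarizable mixed Hodge structures.

The image of $\mu_j$ in $H^j(M,\mathbb M_j)$ lies in $W_0$. By (6) it extends to $Y$. By Theorem 5.2 it vanishes on some dense open $U\subset M$. So $\mu_j|_U$ lies in the left term of (7).

Since $j-1$ is odd, Theorem 5.2 and (6) give $W_{-1}H^{j-1}(U,\mathbb M_j)=0$. In any extension of $\mathbb Q$ by $H^{j-1}(U,\mathbb M_j)$, the part $W_0$ is therefore pure and polarizable, so the extension splits. The left term of (7) vanishes, and $\mu_j|_U=0$. ∎

## 6. Proofs of the main statements

*Proof of Theorem A.* By Proposition 5.3, there is a dense open $U\subset B$ on which $\mu_j=0$ for $0<j<b/2$.

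For $K3^{[n]}$ type, this covers $j=2$ and $j=4$, and $T_j=0$ for $j\ge6$ by Proposition 4.4.

For OG10 type, it covers $j\le10$, and $T_j=0$ for $j>10$ by Proposition 3.2.

In both cases, Proposition 2.2 and induction show that $\mu_j|_U=0$ for all $j>0$. So the normal decomposition is multiplicative in $D^b\mathrm{MHM}(U)$. Passing to underlying complexes gives the statement for $R\pi_*\mathbb Q$. ∎

*Proof of Corollary C.* Part 1 follows by taking cohomology.

For part 2 we follow [Voi]. The decomposition of $K^{\otimes m}$ is multiplicative. Call a class of degree $k$ on the $m$-th fibre power *pure* if it lies in the summand $H^0(U,R^k)$. Pure classes span a subring that injects into the cohomology of a fibre. So it suffices to show that the generators are pure.

The non-pure component of $c_1(\mathcal L_k)$ is a Hodge class in $H^2(U,\mathbb Q(1))$. It is a divisor class by the Lefschetz $(1,1)$ theorem, so it vanishes after shrinking $U$.

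The trace $K\to\mathbb Q(-2n)[-4n]$ vanishes on $\mathbb H^i[-i]$ for $i<4n$, because negative Ext groups vanish. By multiplicativity, the Poincaré pairing on $K$ is then the direct sum of the fibrewise pairings. The class of the diagonal is the dual copairing, so it is pure.

For part 3, call a morphism $K\to K(r)[2r]$ *algebraic* if it is induced by a relative algebraic correspondence. The operator $f$ is algebraic on every fibre by Charles–Markman [CM]. Spread out a representing cycle on a very general fibre over a generically finite cover, and average. After shrinking $U$, this gives an algebraic morphism $F$ inducing $f$ on cohomology sheaves.

The commutator $[c_1(\mathcal L),F]$ acts on $\mathbb H^i$ by $i-2n$. Its eigenprojectors are polynomials in it, and they define a decomposition [Voi, Lemma 2.1]. In a decomposition with algebraic projectors, all components of an algebraic morphism are algebraic. In particular $e$, $f$ and the $\eta_j$ are algebraic.

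Each correction in the proof of Lemma 2.1 is
$$g_j=-(\operatorname{ad}f\operatorname{ad}e)^{-1}[f,\eta_j].$$
The inverse here is a polynomial in $\operatorname{ad}f\operatorname{ad}e$, so $g_j$ is algebraic. By induction, the projectors of the normal decomposition are algebraic. ∎
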